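# Dynamic Dominating Set in O(Δ) Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a $((1+\varepsilon)\ln\Delta+O(1))$-approximate minimum-weight dominating set under edge insertions and deletions in $O_\varepsilon(\Delta)$ expected amortized time, with $O_\varepsilon(1)$ amortized recourse. The best update time for a logarithmic approximation had been $O(\Delta\log n)$ since 2019. Our approximation guarantee holds with certainty, and the time bound holds against an adversary that sees the algorithm's entire state. In unweighted graphs, $\Delta$ can be replaced by any upper bound on $n/\mathrm{OPT}$. For connected dominating set we obtain the same leading constant in $O_\varepsilon(\Delta+\log^5 n)$ time. These results follow from an algorithm that improves the $O(f\log N)$ update time for dynamic weighted set cover to $O_\varepsilon(f+f\log N/\log f)$.

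## 1. Introduction

A graph on $n$ fixed vertices undergoes edge insertions and deletions, and $\Delta$ bounds its maximum degree throughout. We want to maintain a cheap dominating set. The *recourse* is the number of changes to the solution per update.

In dynamic set cover, $m$ sets with positive costs are fixed, and elements are inserted and deleted, starting with none. Each element arrives with the nonempty list of at most $f$ sets that contain it. At most $N$ elements are present at any time.

Throughout, $0<\varepsilon\le 1/2$, and $O_\varepsilon$ hides a factor polynomial in $1/\varepsilon$.

### 1.1 Previous results

| Dominating set | Weights | Ratio | Update time |
|---|---|---|---|
| Hjuler, Italiano, Parotsidis, Saulpic [HIPS] | no | $O(\log n)$ | $O(\Delta\log n)$ amortized |
| Solomon, Uzrad [SU23] | yes | $(1+\varepsilon)\ln\Delta$ | $O_\varepsilon(\Delta\log n)$ amortized |
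| Solomon, Uzrad, Zhang [SUZ] | yes | $(1+\varepsilon)\ln\Delta$ | $O_\varepsilon(\Delta\log n)$ worst case |
| **Theorem 1** | yes | $(1+\varepsilon)\ln\Delta+O(1)$ | $O_\varepsilon(\Delta)$ expected amortized |

The leading constant 1 is optimal unless P = NP [CC]. For graphs of arboricity $\alpha$ and cost ratio $C$, Bukov and Solomon [BS] obtain the incomparable ratio $O(\alpha)$ in time $O(\alpha\log(Cn))$. For connected dominating set, [HIPS] obtain ratio $O(\log n)$ in time $O(\Delta\operatorname{polylog}n)$, losing a factor 3 over the underlying dominating set.

For set cover, Gupta, Krishnaswamy, Kumar and Panigrahi [GKKP] obtained ratio $O(\log N)$ in time $O(f\log N)$. Later work improved the constant in the ratio, made the time bound worst-case, and reduced the recourse [SU23, SUZ, BCP, SU26, PS]. The time bound itself did not improve. Whether it can be improved, even with amortization, is posed as an open question in [SUZ, §1.1]. Paul and Solomon [PS] (December 2026) record it as still the best known.

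### 1.2 New results

We use a RAM with unit-cost real arithmetic (including logarithms and rounding) and biased coins. The adversary may choose each update after seeing the algorithm's entire state, including all past coins. **All approximation and recourse bounds hold with certainty. Only the running time is an expectation.**

**Theorem 1 (weighted dominating set).** For arbitrary positive vertex costs and any initial graph, one can maintain a dominating set of cost at most $((1+\varepsilon)\ln(\Delta+1)+12)\cdot\mathrm{OPT}$. Initialization and $t$ updates take expected time $O_\varepsilon((n+t)\Delta)$ and make $O_\varepsilon(n+t)$ changes to the solution.

Over $\Omega(n)$ updates, as in [HIPS], this is $O_\varepsilon(\Delta)$ time and $O_\varepsilon(1)$ recourse per update. For comparison, [SU23] has recourse $O_\varepsilon(\min\{\log n,\log C\})$, and the constant-recourse algorithm of [PS] has a larger leading constant in its ratio.

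The next two theorems concern unweighted graphs that are initially edgeless. A deletion comes with a pointer to the edge. Let $\gamma$ be the current domination number.

**Theorem 2 (no degree bound).** For every integer $r\ge2$, one can maintain a dominating set of size at most $((1+\varepsilon)\ln r+14)(\gamma+n/r)$ in expected total time $O_\varepsilon((n+t)r)$. In particular, given $\rho$ such that $\gamma\ge n/\rho$ throughout, one obtains ratio $(1+\varepsilon)\ln\rho+O(\log(1/\varepsilon))$ in expected total time $O_\varepsilon((n+t)\rho)$.

The choice $\rho=\Delta+1$ is always valid, but $\rho$ can be far smaller. If $\gamma\ge n/\operatorname{polylog}n$, we get ratio $O(\log\log n)$ in polylogarithmic time, whatever the degrees and the arboricity.

As in [HIPS], a connected dominating set must be connected within each component of the graph.

**Theorem 3 (connected dominating set).** One can maintain a connected dominating set with ratio $(1+\varepsilon)\ln(\Delta+1)+O(1/\varepsilon)$ in expected total time $O_\varepsilon((n+t)(\Delta+\log^5n))$. Given $\rho$ such that the optimum is always at least $n/\rho$, one may replace $\Delta$ by $\rho$ in both bounds.

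The main technical result is the following. Here LP denotes the current minimum cost of a fractional cover.

**Theorem 4 (set cover).** Let $f,s\ge2$, and put
$$\lambda=1+\frac{\log s}{\log f},\qquad R=(1+\varepsilon)\ln s+\varepsilon\ln f+12 .$$
Assume one of the following.

* **(A)** Every set contains at most $s$ elements at all times.
* **(B)** All costs equal 1.

One can maintain a cover of cost at most $R\cdot\mathrm{LP}$ under (A), and at most $R\cdot\mathrm{LP}+2N/s$ under (B). Preprocessing takes expected time $O_\varepsilon(m\log(sf))$, and $t$ updates take expected time $O_\varepsilon(tf\lambda)$. The cover changes $O_\varepsilon(t\lambda)$ times. The algorithm also assigns each element to a chosen set containing it, and makes $O_\varepsilon(t\lambda f^{1/5})$ changes to this assignment.

Take $s=N$ and suppose $f\le N^{O(1)}$. After rescaling $\varepsilon$, the ratio is $(1+\varepsilon)\ln N+12$. For fixed $\varepsilon$, the update time is $o(f\log N)$ whenever $f\to\infty$. When $f=N^{\Omega(1)}$ it is $O(f)$, the time needed to read an insertion. This answers the question of [SUZ] for randomized amortized algorithms.

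We do not improve the $O(f\log N)$ bound for deterministic or worst-case algorithms. Our ratios also carry additive constants. In Theorem 1 the constant is absorbed into $\varepsilon\ln\Delta$ once $\Delta\ge\exp(12/\varepsilon)$.

### 1.3 Ideas and their sources

Earlier algorithms move each element through logarithmically many levels and notify all its sets of every move. We avoid this in two ways.

First, an element notifies its sets only when it crosses one of a few *checkpoint* levels. Our potential function weights the levels in a zigzag pattern that peaks at the checkpoints. This bounds the amortized number of crossings by $O_\varepsilon(\lambda)$.

Second, the sets monitor a sparse random rounding of the dual solution, made of *tokens*. The tokens certify the approximation ratio exactly. A set that sees too many tokens either finds an improving move or discards some tokens. With constant probability a sample is accurate for all unions of sets simultaneously. This bounds the discarded tokens however the adversary adapts.

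Levels, copies of sets and level-dependent element weights come from [GKKP]; see also [PS]. Our potential is inspired by the local-search analyses in [GL, GLL]. The union bound over families of sets follows element sampling [DIMV], and resampling after a violation is in the spirit of [MT].

## 2. The set cover algorithm

By rescaling, assume that $\varepsilon\le1/100$ and that $1/\varepsilon$ is an integer. It suffices to prove Theorem 4 with $O(\varepsilon)$ in place of $\varepsilon$ in $R$.

We identify a set with the present elements it contains. A reinserted element counts as a new element, so the sets containing an element never change. For a quantity $x_v$ defined on elements, write $x(A)=\sum_{v\in A}x_v$. Put
$$b=1+\varepsilon,\quad K=\lfloor\tfrac12\log_bf\rfloor\ge1,\quad L=\lceil\log_b(s/\varepsilon)\rceil,\quad H=L+1/\varepsilon+K,$$
$$q=8/\varepsilon^4,\quad B=\varepsilon^{-1}\ln(8f^2),\quad \Lambda=(1+6\varepsilon)\ln s+\varepsilon\ln f+9 .$$
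Note that $b^{2K}\le f$ and $H/K=O_\varepsilon(\lambda)$.

Round each cost up, by a factor less than $b$, to the form
$$c(S)=\varepsilon b^{-\alpha(S)},\qquad \alpha(S)\in\mathbb Z.$$
From now on, costs and LP refer to the rounded instance. For an element $v$, fix a cheapest set $S_v\ni v$ and let $\alpha(v)=\alpha(S_v)$. Thus $\alpha(v)\ge\alpha(S)$ whenever $v\in S$.

### 2.1 State

**Weights and prices.** The *checkpoints* of $v$ are $\alpha(v)+L$ and the integers $\alpha(v)+kK$ for $k=0,1,2,\dots$. For an integer $i\ge\alpha(v)$, let $d_v(i)$ be the distance from $i$ to the nearest checkpoint of $v$. Define
$$w_v(i)=b^{-\varepsilon d_v(i)},\qquad y_v(i)=w_v(i)\,b^{-i}.$$
Then
$$f^{-1/5}\le b^{-\varepsilon K}\le w_v(i)\le1,\qquad b^{-\varepsilon}\le \frac{w_v(i+1)}{w_v(i)}\le b^{\varepsilon}.\tag{1}$$
In particular, $y_v(i)$ decreases with $i$.

**Clusters.** The elements are partitioned into clusters. A cluster is a triple $(S,j,A)$ with $\emptyset\ne A\subseteq S$. Each $v\in A$ is assigned to $S$, and has *level* $\ell(v)=j$ and *price* $y_v=y_v(j)$. We will always have $\alpha(v)\le\ell(v)\le\alpha(v)+H$.

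A set may own several clusters. Empty clusters are discarded at once. **The output consists of the sets that own a cluster.**

**Classes.** The *class* $a(v)$ is the largest checkpoint of $v$ that is at most $\ell(v)$, so $a(v)\le\ell(v)<a(v)+K$. Let $C_a=\{v:a(v)=a\}$. The *mass* of $v$ is $u_v=b^{a(v)}y_v$. By (1),
$$1/f\le u_v\le 1.\tag{2}$$

**Tokens.** Each element holds $Z_v\in\{0,\dots,q\}$ tokens, of total value $z_v=Z_v\,b^{-a(v)}/q$. An element loses all its tokens when its class changes. A level change within a class does not affect them.

For a set $T$, let $T^\circ=\{v\in T:a(v)<\alpha(T)+L\}$. After each update we restore three invariants.

* **(I1)** Every cluster $(S,j,A)$ has $y(A)\ge c(S)/b^3$.
* **(I2)** Every class has $u(C_a)\le\varepsilon^2$ or $Z(C_a)\ge(1-2\varepsilon)\,q\,u(C_a)$.
* **(I3)** Every set $T$ has $z(T^\circ)\le\Lambda\,c(T)$.

### 2.2 Operations

An inserted element $v$ forms the cluster $(S_v,\alpha(v),\{v\})$ and holds no tokens. A deleted element is removed together with its tokens.

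Let $A\subseteq T$ consist of elements of level less than $j$. The operation **Raise**$(T,j,A)$ removes them from their clusters and forms the new cluster $(T,j,A)$. Its *work* is
$$\sum_{v\in A}\ \sum_{i=\ell(v)}^{j-1}w_v(i).$$
It is *legal* if its work is at least $b^{\,j-\alpha(T)+1}$.

While some invariant is violated, we choose any violation and apply the corresponding procedure.

**Lower**, for a cluster $(S,j,A)$ violating (I1). Each $v\in A$ with $\alpha(v)=j$ leaves and forms the cluster $(S_v,j,\{v\})$. The rest of the cluster moves to level $j-1$. The *work* is 1 for each element that leaves, plus $w_v(j-1)$ for each other $v\in A$.

**Resample**, for a class $C_a$ violating (I2). Discard its tokens. For each $v\in C_a$, independently draw $Z_v\sim\mathrm{Binomial}(q,u_v)$.

**Inspect**, for a set $T$ violating (I3). Let $\alpha=\alpha(T)$. For $j=\alpha,\alpha+1,\dots,\alpha+L+1/\varepsilon$, run the following tests in order. The procedure stops as soon as it performs one action.

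1. If Raise$(T,j,\{v\in T:\ell(v)<j\})$ is legal, perform it.
2. If $|T\cap C_j|\ge f\,b^{\,j-\alpha+1}$, perform Raise$(T,j+K,T\cap C_j)$.
3. If $Z(T\cap C_j)>b^2q\,u(T\cap C_j)+bB+b^{\,j-\alpha}$, discard all tokens in $T\cap C_j$. We call this a *purge*.

The Raise in test 2 is legal. Each of its elements has level less than $j+K$, so by (1) its work is at least $f\,b^{\,j-\alpha+1}b^{-K}\ge b^{\,j+K-\alpha+1}$.

No Raise by $T$ goes above level $\alpha(T)+H$, and Lower never moves $v$ below $\alpha(v)$. Hence levels stay in the stated range.

## 3. Proof of Theorem 4

### 3.1 Approximation

**Lemma 5.** When (I1)–(I3) hold, the output satisfies the cost bound of Theorem 4.

*Proof.* Let $U$ be the set of present elements. By (I1), the output costs at most $b^3y(U)$.

If $v\in C_a$, then $b^{-a}\le b^{-\alpha(v)}=c(S_v)/\varepsilon\le\mathrm{LP}/\varepsilon$. Summing a geometric series gives $\sum_{a:\,C_a\neq\emptyset}b^{-a}\le b\,\mathrm{LP}/\varepsilon^2$. By (I2),
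$$y(U)=\sum_ab^{-a}u(C_a)\le\frac{z(U)}{1-2\varepsilon}+b\,\mathrm{LP}.$$

Each $v\in T\setminus T^\circ$ has $z_v\le b^{-\alpha(T)-L}\le c(T)/s$. Under (A), (I3) therefore gives $z(T)\le(\Lambda+1)c(T)$ for all $T$. Weak duality yields $z(U)\le(\Lambda+1)\mathrm{LP}$.

Under (B), all sets have the same $\alpha$ and the same rounded cost $c$. By (I3) and weak duality, the elements of class less than $\alpha+L$ contribute at most $\Lambda\,\mathrm{LP}$ to $z(U)$. The other elements contribute at most $Nc/s$.

After undoing the rounding, the multiplicative factor in both cases is at most
$$b^4\Big(\frac{\Lambda+1}{1-2\varepsilon}+b\Big)\le(1+O(\varepsilon))\ln s+O(\varepsilon)\ln f+12.$$
Under (B), the additive term is at most $b^3N/((1-2\varepsilon)s)\le2N/s$ sets. ∎

### 3.2 Every inspection acts

**Lemma 6.** If $T$ violates (I3), then Inspect performs a Raise or a purge.

*Proof.* Suppose it performs neither. We show that $T$ satisfies (I3). Write $\alpha=\alpha(T)$, $c=c(T)=\varepsilon b^{-\alpha}$ and $J=\alpha+L$. Define
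$$Y(i)=\sum_{v\in T:\ \ell(v)\le i}w_v(i),\qquad g(j)=\sum_{i<j}Y(i).$$
The work of the Raise in test 1 is $g(j)$. Hence
$$g(j)<b^{\,j-\alpha+1}\qquad(\alpha\le j\le J+1/\varepsilon).\tag{3}$$

By (1), $Y(i')\ge Y(i)/b$ for $i\le i'<i+1/\varepsilon$. So $Y(i)\le b\varepsilon\, g(i+1/\varepsilon)$. Since $b^{2+1/\varepsilon}\le3$, (3) gives
$$Y(i)\le3\varepsilon\, b^{\,i-\alpha}\qquad(\alpha\le i\le J).\tag{4}$$

*Prices below level $J$.* Let $T'=\{v\in T:\ell(v)<J\}$. We claim that $y(T')\le(b^2\ln s+7)c$. Assume $T'\ne\emptyset$, and let $v\in T'$ have the smallest level $i_0$.

Since $\alpha(v)\in[\alpha,i_0]$ is a checkpoint of $v$, we have $Y(i_0)\ge w_v(i_0)\ge b^{-\varepsilon(i_0-\alpha)}$. With (4), this gives
$$(i_0-\alpha)\ln b\ \ge\ \frac{\ln(1/(3\varepsilon))}{1+\varepsilon}\ \ge\ \ln(1/\varepsilon)-1.5 .$$
As $L\ln b\le\ln(s/\varepsilon)+\varepsilon$, we get
$$(J-i_0)\ln b\le\ln s+2.\tag{5}$$

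By (1), every element $v$ satisfies
$$y_v(i)-y_v(i+1)\le(1-b^{-1-\varepsilon})\,y_v(i)\le (b\ln b)\,y_v(i).$$
Telescoping from $\ell(v)$ to $J$ and summing over $T'$ gives
$$y(T')\le Y(J)b^{-J}+(b\ln b)\sum_{i=i_0}^{J-1}Y(i)b^{-i}.$$
The first term is at most $3c$ by (4). For the sum, note that $g(i_0)=0$, and that $g(j)b^{-j}\le bc/\varepsilon$ by (3). Summation by parts gives
$$\sum_{i=i_0}^{J-1}Y(i)b^{-i}=g(J)b^{-J}+\varepsilon\sum_{j=i_0+1}^{J}g(j)b^{-j}\le bc\,(1/\varepsilon+J-i_0).$$
Using (5) and $\ln b\le\varepsilon$, we obtain $y(T')\le3c+b^2(\ln s+3)c$. This proves the claim.

*The rest of $T^\circ$.* Under (A), the set $T^\circ\setminus T'$ has at most $s$ elements, each of price at most $b^{-J}\le c/s$. Under (B), $J$ is a checkpoint of every element, so $T^\circ=T'$. In both cases,
$$y(T^\circ)\le(b^2\ln s+8)c.$$

*Tokens.* Test 3 failed for every $j$. Multiply the resulting inequality by $b^{-j}/q$ and sum over $\alpha\le j<J$:
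$$z(T^\circ)\le b^2y(T^\circ)+\Big(\frac{b^2B}{\varepsilon^2q}+\frac{L}{\varepsilon q}\Big)c .$$
The two error terms satisfy
$$\frac{b^2B}{\varepsilon^2q}=\frac{b^2\varepsilon\ln(8f^2)}8\le\varepsilon\ln f,\qquad \frac L{\varepsilon q}\le\frac{\varepsilon^2\ln(s/\varepsilon)}4\le\varepsilon\ln s.$$
Since $b^4+\varepsilon\le1+6\varepsilon$ and $8b^2\le9$, we conclude that $z(T^\circ)\le\Lambda c$. ∎

### 3.3 Total work

**Lemma 7.** In every execution with at most $t$ updates, the total work $W$ of all Raise and Lower operations is $O_\varepsilon(t\lambda)$.

*Proof.* Consider the potential
$$\Phi=\sum_{\text{clusters }(S,j,A)}b^{\,j-\alpha(S)}\ +\ \sum_v\ \sum_{i=\ell(v)}^{\alpha(v)+H}w_v(i).$$
It is nonnegative and initially zero. Deletions do not increase it, and token operations do not change it.

*Insertion.* The weights $w_v(i)$ decay geometrically, with ratio $b^{-\varepsilon}$, on both sides of each checkpoint. At most $H/K+3$ checkpoints are relevant to the range $[\alpha(v),\alpha(v)+H]$. So an insertion increases $\Phi$ by at most
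$$1+\frac{2(H/K+3)}{1-b^{-\varepsilon}}=O_\varepsilon(\lambda).$$

*Raise with work $x$.* The second sum falls by $x$. By legality, the new cluster adds at most $x/b$. The terms of the old clusters stay the same or vanish. So $\Phi$ falls by at least $\varepsilon x/b$.

*Lower with work $x$.* The violation of (I1) says that $\sum_{v\in A}w_v(j)<\varepsilon b^{\,j-\alpha(S)-3}$. An element that leaves has $w_v(j)=1$, and every other element has $w_v(j-1)\le b\,w_v(j)$. Hence $x<\varepsilon b^{\,j-\alpha(S)-2}$.

The new singleton clusters and the second sum together add exactly $x$ to $\Phi$. The term of the old cluster falls by at least $\varepsilon b^{\,j-\alpha(S)-1}>bx$. So $\Phi$ falls by at least $\varepsilon x$.

Thus $\varepsilon W/b$ is at most the total increase caused by insertions. ∎

The two recourse bounds of Theorem 4 follow. Every cluster not created by an insertion accounts for at least one unit of work, so the cover changes at most $2(t+W)$ times. By (1), every reassignment of an element accounts for at least $f^{-1/5}$ work.

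We next define the *variation* of a class. It grows by 1 whenever an element enters or leaves the class. It grows by $|u_v^{\rm new}-u_v^{\rm old}|$ whenever an element $v$ changes level while staying in the class.

**Lemma 8.** The total variation of all classes is at most $t+4W$. In particular, it has a deterministic bound $V^*=O_\varepsilon(t\lambda)$.

*Proof.* Insertions and deletions contribute at most $t$. View a level change of $v$ as a sequence of steps between adjacent levels. A step between $i$ and $i+1$, in either direction, contributes $w_v(i)$ to the work.

A change of class contributes 2 to the variation. It includes a step in which $i+1$ is a checkpoint, and this step has work $w_v(i)\ge b^{-\varepsilon}\ge1/2$.

A step inside class $a$ changes the mass by at most $b^ay_v(i)\le w_v(i)$, since $a\le i$. ∎

### 3.4 Total resampling

Consider a Resample of a class $C$ of mass $M=u(C)>\varepsilon^2$. Call it *good* if, immediately afterwards, both of the following hold.

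* **(G1)** $Z(C)\ge(1-\varepsilon)qM$.
* **(G2)** For every family $\mathcal F$ of sets, writing $C_{\mathcal F}=C\cap\bigcup_{T\in\mathcal F}T$,
$$Z(C_{\mathcal F})\le bq\,u(C_{\mathcal F})+B|\mathcal F|+\varepsilon^2qM/4.$$

The algorithm never tests these conditions.

**Lemma 9.** Conditioned on the entire past, a Resample is good with probability at least $3/4$.

*Proof.* The variable $Z(C)$ has mean $qM$ and variance at most $qM$. By Chebyshev's inequality, (G1) fails with probability at most $1/(\varepsilon^2qM)\le1/8$.

Let $X$ be a sum of independent Bernoulli variables, with mean $\mu$. Then $\mathbb E\exp(\varepsilon X)\le\exp(\mu(e^\varepsilon-1))\le\exp(\varepsilon b\mu)$. Hence $\Pr[X>b\mu+x]\le\exp(-\varepsilon x)$. Since $\varepsilon^3q/4\ge2$, a fixed family $\mathcal F$ violates (G2) with probability at most $(8f^2)^{-|\mathcal F|}e^{-2M}$.

It suffices to consider nonempty families of sets that meet $C$. By (2), at most $f|C|\le f^2M$ sets meet $C$. So (G2) fails with probability at most
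$$\Big(\big(1+\tfrac1{8f^2}\big)^{f^2M}-1\Big)e^{-2M}\le(e^{M/8}-1)e^{-2M}\le\tfrac M8e^{-M}\le\tfrac18 .\qquad∎$$

The next lemma is deterministic. This is why adaptivity does not help the adversary.

**Lemma 10.** Consider two consecutive Resamples of one class. Suppose the first is good and has mass $M$. Then the variation $V$ of the class between them is at least $\varepsilon^2M/8$.

*Proof.* Let $C$, $u^0$ and $Z^0$ denote the members, masses and tokens of the class just after the first Resample. Until the second Resample, no token is added to this class or moved between elements.

Suppose $k$ purges occur in the class during this period, for sets $T_1,\dots,T_k$. Let purge $i$ discard $P_i$ tokens. Let $U_i$ be the mass of the intersection of $T_i$ with the class at that moment. Put $P=\sum_iP_i$ and $\mathcal F=\{T_1,\dots,T_k\}$. Test 3 gives $P_i>b^2qU_i+bB$, so
$$bq\sum_iU_i+Bk\le P/b.\tag{6}$$

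For each $v\in C_{\mathcal F}$, choose an $i$ with $v\in T_i$. If $v$ stays in the class until purge $i$, then $u_v^0$ is at most its contribution to $U_i$ plus its contribution to $V$. Otherwise $v$ has left the class and contributed $1\ge u_v^0$ to $V$. Hence
$$u^0(C_{\mathcal F})\le\sum_iU_i+V.\tag{7}$$

Every purged token was placed in $C_{\mathcal F}$ by the first Resample. By (G2), (6) and (7),
$$P\le Z^0(C_{\mathcal F})\le P/b+bqV+\varepsilon^2qM/4 .$$
Since $1-1/b=\varepsilon/b$, this gives $P\le2qV/\varepsilon+\varepsilon qM/2$.

Elements leaving the class destroy at most $qV$ further tokens. By (G1), the number of tokens left just before the second Resample is at least
$$(1-\tfrac32\varepsilon)qM-(2/\varepsilon+1)qV.$$
At that moment the class has mass at most $M+V$ and violates (I2). So it has fewer than $(1-2\varepsilon)qM+qV$ tokens. Comparing the two bounds gives $\varepsilon M/2\le(2/\varepsilon+2)V\le4V/\varepsilon$. ∎

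**Lemma 11.** Let $M_k$ be the mass of the $k$-th Resample during the first $t$ updates, or $0$ if there is no such Resample. Then $\mathbb E\sum_kM_k\le12V^*/\varepsilon^2$.

*Proof.* Let $V_k$ be the variation of the resampled class since its previous Resample, or since the start if there was none.

If there was none, then $M_k\le V_k$. Otherwise $M_k\le M_{k'}+V_k$, where $k'<k$ is the previous Resample of that class. If $k'$ was good, Lemma 10 gives $M_k\le9V_k/\varepsilon^2$.

Each Resample is the predecessor of at most one other, and $\sum_kV_k\le V^*$. So for every $h$,
$$\sum_{k\le h}M_k\le\frac{9V^*}{\varepsilon^2}+\sum_{k\le h}M_k\cdot\mathbf 1[\text{Resample }k\text{ is not good}].$$
The value $M_k\le t$ is determined before the coins of Resample $k$ are drawn. By Lemma 9, the last sum has expectation at most $\frac14\mathbb E\sum_{k\le h}M_k$, which is finite. Rearrange and let $h\to\infty$. ∎

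### 3.5 Implementation and running time

We keep the following records.

* Each cluster stores its elements and their total price.
* Each class stores its elements, its mass and its number of tokens.
* Each set $T$ stores $z(T^\circ)$. For $\alpha(T)\le a\le\alpha(T)+L+1/\varepsilon$, it also stores the list $T\cap C_a$ and its length.

All lists are doubly linked, and elements point to their entries. Violations are kept in a list, which is updated in constant time whenever a stored total changes.

During preprocessing we use hashing to create one record for each class in $\bigcup_S[\alpha(S),\alpha(S)+H]$. Each set receives an array of pointers to the records in its range, and an element $v$ reaches its class through $S_v$. This takes expected time $O(mH)$.

Inserting or deleting an element costs $O(f)$. So does changing its class or its number of tokens. **A level change inside a class costs $O(1)$**, because it changes no set's record. The operations therefore have the following costs.

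*Raise and Lower.* Each element involved contributes at least $1/f$ to the work. Each element that changes class contributes at least $1/2$. The total time is $O(fW)$.

*Resample.* By (2), drawing the tokens takes time $O(q|C|)=O(qfM)$. Updating the sets costs $O(f)$ per token created or discarded. Let $Z^*$ be the number of tokens ever created. By Lemma 11,
$$\mathbb EZ^*=q\,\mathbb E\sum_kM_k=O_\varepsilon(t\lambda).$$
So all Resamples take expected time $O_\varepsilon(tf\lambda)$.

*Inspect.* Test 2 takes constant time. Test 1 in round $j$ computes $g(j)=g(j-1)+Y(j-1)$, in the notation of Lemma 6, by reading the lists $T\cap C_a$ with $a<j$. Test 3 reads $T\cap C_j$.

A list $T\cap C_a$ is read by these tests only after test 2 has found its length to be below $fb^{\,a-\alpha+1}$. Summing two geometric series, the tests of an inspection that stops in round $j$ take time $O(fb^{\,j-\alpha}/\varepsilon^2)$.

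By Lemma 6, the inspection ends with an action. That action is either a Raise of work at least $b^{\,j-\alpha}$ or a purge of at least $b^{\,j-\alpha}$ tokens. Hence all inspections, including their purges, take time $O(f(W+Z^*)/\varepsilon^2)$.

The expected total time is therefore $O_\varepsilon(tf\lambda)$. In particular, every repair loop terminates with probability 1, and Lemma 5 applies when it does. This proves Theorem 4. ∎

## 4. Dominating sets

Write $N[v]$ for the closed neighborhood of $v$.

**Proof of Theorem 1.** We use the standard reduction, as in [SUZ]. Each vertex gives a set with the cost of that vertex. Each vertex $v$ also gives an element, which belongs to the sets of the vertices in $N[v]$. Covers are exactly dominating sets.

Initially, insert all $n$ elements. When an edge $vv'$ is updated, delete the elements $v$ and $v'$, and then reinsert them with their new lists. Apply Theorem 4(A) with $f=s=\Delta+1$ and accuracy $\varepsilon/2$. There are $n+4t$ element updates, and $\lambda=2$. ∎

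For Theorem 2 we truncate neighborhoods, in the spirit of the bounded-degree sparsifiers of [Sol].

**Proof of Theorem 2.** Let $N_r[v]$ consist of $v$ and the first $\min\{\deg v,\,r-1\}$ vertices of its adjacency list. Put the element $v$ only in the sets of the vertices in $N_r[v]$. Every cover of this *truncated instance* is a dominating set. An edge update changes only the lists of its two endpoints, and these can be recomputed in time $O(r)$.

The truncated instance satisfies
$$\mathrm{LP}\le\gamma+n/r.\tag{8}$$
To see this, give value $1/r$ to every vertex, and add 1 on a minimum dominating set. If $N_r[v]=N[v]$, then the dominating set covers $v$. Otherwise $|N_r[v]|=r$, and the uniform part covers $v$.

The sets may be large, but Theorem 4(B) needs no bound on their sizes. Apply it with $f=s=r$, $N=n$ and accuracy $\varepsilon/2$. By (8), the cover has size at most
$$((1+\varepsilon)\ln r+12)(\gamma+n/r)+2n/r.$$
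This proves the first statement. For the second, take $r=\lceil\rho/\varepsilon\rceil$, so that $n/r\le\varepsilon\gamma$, and rescale $\varepsilon$. ∎

**Remark (a deterministic version).** Truncation raises the integral optimum by at most $n(1+\ln r)/r$. This follows from the classical argument of [AS, §1.2]: take each vertex with probability $(\ln r)/r$, and then add every $v$ with $|N_r[v]|=r$ whose list was missed.

Choose $r=\Theta((\rho/\varepsilon)\log(\rho/\varepsilon))$. On the truncated instance, run the deterministic algorithm of [SUZ, Theorem 1.1], which has ratio $(1+\varepsilon)\ln N$ and worst-case update time $O(f\log N/\varepsilon^2)$. After initialization, this gives ratio $(1+O(\varepsilon))\ln n$ in deterministic worst-case time $O_\varepsilon(\rho\log(2\rho)\log n)$, with no degree bound.

## 5. Connected dominating sets

We use one external result. A minimum spanning forest of an initially edgeless graph can be maintained explicitly and deterministically in $O(\log^4n)$ amortized time per edge insertion or deletion [HLT].

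The use of such a forest follows [HIPS]. We combine it with greedy merging of components, as in [GK], and periodic rebuilding, as in [GP].

**Proof of Theorem 3.** Assume that $1/\varepsilon$ is an integer. Run the algorithm of Theorem 2 with one of the following choices.

* For the first statement, take $r=\Delta+1$ and put $\Gamma=\gamma$. Nothing is truncated, so Theorem 4(A) applies.
* For the second, take $r=\lceil\rho/\varepsilon\rceil$ and put $\Gamma=\gamma+n/r$.

Let OPT be the size of a minimum connected dominating set. In both cases $\mathrm{LP}\le\Gamma\le(1+\varepsilon)\mathrm{OPT}$, and an edge update changes $\Gamma$ by at most 1.

The algorithm maintains a dominating set $D$ with $|D|\le((1+\varepsilon)\ln r+14)\Gamma$. It also maintains a dominator $p(v)\in D\cap N[v]$ for each vertex $v$. By Theorem 4, $D$ changes $O_\varepsilon(n+t)$ times and $p$ changes $O_\varepsilon((n+t)r^{1/5})$ times.

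*Epochs.* At the start of an epoch, let $D_0=D$ and $\Gamma_0=\Gamma$. Set $X=\emptyset$, remove all old edge marks, and partition $D_0$ into singletons. Build the nonempty lists
$$I_x=\{d\in D_0:x\in N_r[d]\}$$
and process each of them once. If $I_x$ meets more than $1/\varepsilon$ parts, do the following:

1. Add $x$ to $X$.
2. Choose one $d\in I_x$ from each of these parts, and mark the edge $xd$ unless $d=x$.
3. Merge these parts.

By always relabeling the smaller of two merged parts, the whole pass takes time $O(|D_0|(r+\log n))$.

Each vertex added to $X$ reduces the number of parts by at least $1/\varepsilon$, and marks at most twice as many edges as it removes parts. So $|X|\le\varepsilon|D_0|$, and at most $2|D_0|$ edges are marked. The vertices of each part are connected through marked edges.

At the end, every $I_x$ meets at most $1/\varepsilon$ parts. Giving value $\varepsilon$ to one element of each part is therefore a feasible dual solution of the truncated instance. Hence there are at most $\Gamma_0/\varepsilon$ parts.

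Let $\sigma$ count the edge updates plus the changes to $D$ since the epoch began. If $\sigma>\varepsilon^2|D_0|$ after an update, we start a new epoch before producing the output. A deleted edge loses its mark.

*Output.* Give weight 0 to the marked edges and to the edges $vp(v)$ with $p(v)\ne v$. Give weight 1 to all other edges. Maintain a minimum spanning forest $F$, and output
$$Q=D\cup D_0\cup X\cup\{\text{endpoints of weight-1 edges of }F\}.$$

*Feasibility.* The set $Q$ is dominating because it contains $D$. A vertex $v\notin Q$ is incident with no marked edge and no weight-1 edge of $F$. It is also not the dominator of any vertex. So its only possible edge in $F$ is $vp(v)$.

Consequently, a path of $F$ between two vertices of $Q$ stays inside $Q$. Thus $Q$ is connected within each component of the graph.

*Size.* The number of weight-1 edges of $F$ is at most the number of components of the weight-0 subgraph. Each of these components contains a vertex of $D$.

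The number of components meeting $D_0$ is at most $\Gamma_0/\varepsilon$ plus the number of edge deletions in the epoch. There are at most $|D\setminus D_0|$ others. The total is at most $\Gamma_0/\varepsilon+\sigma\le(\Gamma+\sigma)/\varepsilon+\sigma$.

Using $\sigma\le\varepsilon^2|D_0|$ and $|D_0|\le|D|/(1-\varepsilon^2)$, we obtain
$$|Q|\le(1+\varepsilon)|D_0|+3\sigma+\frac{2(\Gamma+\sigma)}\varepsilon\le(1+O(\varepsilon))|D|+\frac{2\Gamma}\varepsilon .$$
This is at most $((1+O(\varepsilon))\ln r+O(1/\varepsilon))\cdot\mathrm{OPT}$. Rescaling $\varepsilon$ gives both ratios.

*Time.* When an epoch ends, both the old and the new $D_0$ have size $O(\sigma/\varepsilon^2)$. The final values of $\sigma$ sum to $O_\varepsilon(n+t)$. Thus all rebuilds, including the first, take time $O_\varepsilon((n+t)(r+\log n))$ and cause $O_\varepsilon(n+t)$ weight changes.

Each change of $p$ causes at most two more weight changes. Each weight change is one deletion and one insertion in the spanning forest structure. So the forest, and with it $Q$, is maintained in total time $O_\varepsilon((n+t)\,r^{1/5}\log^4n)$.

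Finally, $r^{1/5}\log^4n\le r+\log^5n$ by the weighted AM–GM inequality. Adding the time of Theorem 2 completes the proof. ∎
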